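\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lat}{\operatorname{Lat}}

\begin{document}

\title[Automorphic shift-invariant subspaces]{Weighted Bergman spaces:
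automorphic shift-invariant subspaces and vector bundles on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shift-invariant subspaces of the Hardy space are classified by inner
functions, whereas those of a weighted Bergman space can have any index
and form a lattice which encodes every Hilbert space operator. For every
standard weight, we classify the shift-invariant subspaces of finite index
which are also invariant under composition with a surface group. They
correspond bijectively to maps of holomorphic vector bundles on the
quotient surface subject to two slope inequalities. We show that, as the
group varies, these subspaces are dense among all shift-invariant
subspaces. We also determine which of them have an exact Beurling-Lax
representation, and show that for rational weights they form a projective
geometry.
\end{abstract}

\maketitle

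\section{Introduction}\label{S:Intro}

Let $S\colon f(z)\mapsto zf(z)$ be the shift operator on the Hardy space
$H^2$ of the unit disk $\bbD$. Beurling's theorem \cite{Beurling} and the
theory of inner functions give four kinds of information about its nonzero
closed invariant subspaces.

\smallskip

{\bf (1)} \emph{Classification.} The subspaces are parametrized by
concrete data, namely a Blaschke sequence and a singular measure.

{\bf (2)} \emph{Representation.} Each subspace is exactly the range
$\theta\cdot H^2$ of a multiplier.

{\bf (3)} \emph{Lattice structure.} Inclusions, spans and intersections
can be read off from the data.

{\bf (4)} \emph{Approximation.} The subspaces with finite algebraic data
(finite Blaschke products) are dense among all of them.

\smallskip

Here and below, convergence of subspaces means strong convergence of the
orthogonal projections. Put $w(z)=1-|z|^2$ and
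$d\lambda=dx\,dy/(\pi w^2)$. For a real number $\nu>1$ and a Hilbert space
$\cY$ of finite dimension $m\ge1$, the weighted Bergman space
$\cA_\nu(\cY)$ consists of the holomorphic functions $f\colon\bbD\to\cY$
with
$$
\|f\|_\nu^2=(\nu-1)\int_\bbD|f|^2w^\nu\,d\lambda<\infty .
$$
Its reproducing kernel is $(1-z\overline\zeta)^{-\nu}I_\cY$. We write
$\cA_\nu=\cA_\nu(\C)$, so that $\cA_2$ is the classical Bergman space. An
\emph{invariant subspace} is a closed subspace $\cM$ invariant under the
shift $S_\nu$, and its \emph{index} is $\ind\cM=\dim\cM/z\cM$.

\smallskip

Apostol, Bercovici, Foias and Pearcy \cite{ABFP} showed that every index
occurs already in $\cA_2$, and that every strict contraction on a
separable Hilbert space is a compression of $S_2$ to the difference of two
nested invariant subspaces (see \cite{CCFH} for recent developments).
Concrete subspaces of higher index were then built from zero-based ones by
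Hedenmalm \cite{Hed} and Hedenmalm-Richter-Seip \cite{HRS}. In the
direction of (2), Aleman-Richter-Sundberg \cite{ARS} and Shimorin
\cite{Sh1,Sh2} proved that $\cM\ominus z\cM$ generates
$\cM\subset\cA_\nu$ if $\nu\le3$, and Lin-Xu-Yu \cite{LXY} proved that
this range is sharp. For integer $\nu=n$, Ball and Bolotnikov \cite{BB}
obtained several Beurling-Lax representations by state-space methods, among
them
\begin{equation}\label{BBrep}
\cM=F_1\cdot\cA_1({\mathcal U}_1)+\dots+F_n\cdot\cA_n({\mathcal U}_n),
\end{equation}
where $\cA_1$ stands for $H^2$ and the coefficient spaces
${\mathcal U}_j$ may be infinite-dimensional. In the direction of (4),
Shimorin \cite{Sh0} approximated the subspaces of index one in $\cA_2$ by
subspaces of finite codimension; approximate synthesis for other weights
is treated by Lin-Lu-Zu \cite{LLZ}. Since the index is lower
semicontinuous, such approximants cannot converge to a subspace of
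$\cA_\nu$ of higher index.

\smallskip

Our aim is to exhibit a class of invariant subspaces which contains
subspaces of every finite index and for which all four items have a
counterpart. Let $\Gamma$ be a \emph{surface group}, that is, a
torsion-free discrete group of automorphisms of $\bbD$ for which
$X=\Gamma\backslash\bbD$ is compact, say of genus $g\ge2$. Call an
invariant subspace $\cM$ \emph{$\Gamma$-automorphic} if
$$
f\circ\gamma\in\cM\quad\text{for all}\quad f\in\cM,\ \gamma\in\Gamma .
$$
By the maximum principle, $H^2$ has no nontrivial subspaces of this kind.
In a Bergman space the situation is governed by the number
\begin{equation}\label{delta}
\delta=(\nu-1)(g-1).
\end{equation}
Our results are as follows.

\smallskip

{\bf (1)} The $\Gamma$-automorphic subspaces of finite index in
$\cA_\nu(\cY)$ are in bijection with the isomorphism classes of pairs
$(E,\phi)$. Here $E$ is a holomorphic vector bundle on $X$, $\phi$ is a
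holomorphic bundle map from $E$ to the trivial bundle with fiber $\cY$,
and the Harder-Narasimhan slopes satisfy
$$
\mu_{\max}(\Ker\phi)<-\delta<\mu_{\min}(E).
$$
The index is $\rk E$ and the von Neumann dimension is
$\deg E+\delta\rk E$ (Theorem \ref{T:main}).

\smallskip

{\bf (2)} Such a subspace has a representation
$$
\cM=F_1\cdot\cA_{\nu_1}\dotplus\dots\dotplus F_r\cdot\cA_{\nu_r},
\qquad 1<\nu_j\le\nu,
$$
if and only if the Harder-Narasimhan quotients of $E$ are polystable
(Theorem \ref{T:BL}). In contrast with \eqref{BBrep}, the sum is direct,
the coefficient spaces are one-dimensional, and the weights are dictated
by the slopes. As a by-product, every $\cA_\nu$ has an invariant subspace
of index two which is not the direct sum of two nonzero invariant
subspaces (Example \ref{E:indec}).

\smallskip

{\bf (3)} If $\delta=a/b$ in lowest terms, these subspaces form a lattice
isomorphic to the lattice of all subspaces of a vector space of dimension
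$ma$ over a division ring. If $\delta$ is irrational and $m=1$, no
nontrivial element of the lattice has a complement (Theorem
\ref{T:lattice}).

\smallskip

{\bf (4)} \emph{Every} invariant subspace of $\cA_\nu(\cY)$, of finite or
infinite index and without any symmetry, is a limit of subspaces as in
(1), with $\Gamma$ replaced by its subgroups of finite index (Theorem
\ref{T:dense}). Thus vector bundles on compact Riemann surfaces take over
the role of finite Blaschke products.

\smallskip

We do not classify the automorphic subspaces of infinite index, and we do
not treat groups with cusps.

\smallskip

The closest earlier result known to us is that of Jones \cite{Jones}, who
used von Neumann dimension to decide when a nonzero function in $\cA_\nu$
vanishes on an orbit of a Fuchsian group. For a surface group his
condition is $\delta>1$, which is the case $E=\cO(-x)$ of (1). Attaching a
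holomorphic bundle to an operator is the idea of Cowen and Douglas
\cite{CD}, and our dimension count is an instance of Atiyah's $L^2$-index
theory \cite{Atiyah}. Cutting the category of bundles at a real slope also
occurs, in genus one, in the work of Polishchuk and Schwarz \cite{PS} on
noncommutative tori.

\smallskip

Section \ref{S:dbar} collects estimates for the Cauchy-Riemann operator,
and Section \ref{S:bundles} transfers them to vector bundles. The
classification and the Beurling-Lax representations are in Section
\ref{S:BL}. The lattice is described in Section \ref{S:lattice} and the
approximation theorem is proved in Section \ref{S:dense}. Section
\ref{S:sys} identifies the state operator of the associated linear system.

\section{Estimates for the Cauchy-Riemann operator}\label{S:dbar}

For real $\sigma$ let $L_\sigma=L^2(w^\sigma d\lambda)$. If $\sigma>1$ we
multiply the measure by $\sigma-1$, so that $\cA_\sigma\subset L_\sigma$
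isometrically. If $\sigma\le1$, then $L_\sigma$ contains no nonzero
holomorphic function, since integral means increase. We consider the
operator
$$
D=w\,\frac{\partial}{\partial\overline z}
$$
on its maximal domain in $L_\sigma$. The next lemma is of a standard kind;
we include the short proof.

\begin{lemma}\label{L:dbar}
\begin{enumerate}
\item If $\sigma>1$, then $D$ has a bounded right inverse $G_\sigma$ on
$L_\sigma$.
\item If $\sigma<1$, then $D$ is bounded below on its domain in
$L_\sigma$.
\item If $\kappa>0$ and $v=O(w^{-\kappa})$ is measurable, then $Du=v$ has
a solution $u=O(w^{-\kappa})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau>1$ put
$$
\Lambda_\tau(z,\zeta)=
\frac{(w(z)w(\zeta))^{\tau/2}}{|z-\zeta|\,|1-z\overline\zeta|^{\tau-1}} .
$$
The substitution $t=(z-\zeta)/(1-\overline z\zeta)$ gives
\begin{equation}\label{schur}
\int\Lambda_\tau(z,\zeta)w(\zeta)^{1/2}d\lambda(\zeta)
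=w(z)^{1/2}\int\frac{w(t)^{(\tau+1)/2}}{|t|\,|1-\overline zt|}\,d\lambda(t)
\le C_\tau w(z)^{1/2},
\end{equation}
because the circular means of $|1-\overline zt|^{-1}$ are
$O(\log(2/w(t)))$ uniformly in $z$. By Schur's test, $\Lambda_\tau$
defines a bounded operator on $L^2(\lambda)$. Now set
$$
G_\tau v(z)=\int\frac{w(\zeta)^\tau v(\zeta)}
{(z-\zeta)(1-z\overline\zeta)^{\tau-1}}\,d\lambda(\zeta).
$$
Then $DG_\tau v=v$ and
$w^{\tau/2}|G_\tau v|\le\Lambda_\tau(w^{\tau/2}|v|)$. This proves (1), and
(3) follows from \eqref{schur} with $\tau=1+2\kappa$.

If $\sigma<1$ and $u\in C_c^\infty(\bbD)$, the Cauchy-Pompeiu formula
gives
$$
u(z)=\int\frac{w(z)^{1-\sigma}w(\zeta)\,Du(\zeta)}
{(z-\zeta)(1-\overline z\zeta)^{1-\sigma}}\,d\lambda(\zeta),
$$
so that $w^{\sigma/2}|u|\le\Lambda_{2-\sigma}(w^{\sigma/2}|Du|)$. Cutoff
functions with bounded hyperbolic gradient, followed by mollification,
show that $C_c^\infty(\bbD)$ is a core for $D$. This proves (2).
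\end{proof}

\section{Bergman spaces of vector bundles}\label{S:bundles}

Fix $\nu$, $\Gamma$ and $X$, and let $\delta$ be given by \eqref{delta}. A
\emph{bundle} is a holomorphic vector bundle on $X$. A nonzero bundle $E$
has \emph{slope} $\mu(E)=\deg E/\rk E$. It is \emph{stable}
(\emph{semistable}) if each proper nonzero subbundle has slope $<\mu(E)$
(respectively $\le\mu(E)$). It is \emph{polystable} if it is a direct sum
of stable bundles of the same slope. We use the following classical facts;
see also \cite{AB}.

\smallskip

(V1) (Harder-Narasimhan \cite{HN}.) Every bundle has a unique filtration
by subbundles with semistable quotients of strictly decreasing slopes. We
call these numbers \emph{the slopes of $E$}. The largest, $\mu_{\max}(E)$,
is the maximal slope of a subbundle, and the smallest, $\mu_{\min}(E)$, is
the minimal slope of a quotient bundle. Every map $E\to F$ vanishes if
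$\mu_{\min}(E)>\mu_{\max}(F)$. The semistable bundles of a given slope
form an abelian category of finite length whose simple objects are the
stable ones. In particular, the filtration has a refinement with stable
quotients.

\smallskip

(V2) (Narasimhan-Seshadri \cite{NS}, in the form of Donaldson \cite{Don}.)
A polystable bundle has a Hermitian metric whose curvature is a constant
multiple of the hyperbolic area form times the identity.

\smallskip

(V3) (Atiyah-Bott \cite{AB}.) Every Cauchy-Riemann operator on a smooth
complex bundle over $X$ defines a holomorphic structure. The semistable
structures are open and dense in the affine space of these operators.

\begin{definition}
A bundle is \emph{$\delta$-positive} if all its slopes are $>-\delta$, and
\emph{$\delta$-negative} if all its slopes are $<-\delta$. The zero bundle
has both properties.
\end{definition}

Give $E$ a Hermitian metric; any two are equivalent since $X$ is compact.
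Let $\widetilde E$ be the pullback of $E$ to $\bbD$. We write $L_\nu(E)$
for the space of sections $s$ of $\widetilde E$ with
$\|s\|^2=(\nu-1)\int|s|^2w^\nu d\lambda<\infty$, and $\cA_\nu(E)$ for the
subspace of holomorphic ones. On $L_\nu(E)$ we have the operator $D$,
multiplication by $z$, and the unitary operators
$$
U_\gamma s=(\gamma')^{\nu/2}\,s\circ\gamma\qquad(\gamma\in\Gamma),
$$
where a branch of the power is fixed once for each $\gamma$. Note that
$DU_\gamma=(\overline{\gamma'}/|\gamma'|)U_\gamma D$. The factor
$(\gamma')^{\nu/2}$ is holomorphic and zero-free on the closed disk. Hence
an invariant subspace is automorphic exactly when it is preserved by all
the $U_\gamma$.

Let $\Omega$ be a fundamental polygon; by Gauss-Bonnet,
$\lambda(\Omega)=g-1$. A closed subspace $\cN\subset L_\nu(E)$ preserved
by the $U_\gamma$ has \emph{von Neumann dimension}
$$
\dim_\Gamma\cN=\operatorname{tr}(1_\Omega P_\cN1_\Omega).
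$$
This is additive on orthogonal sums and vanishes only for $\cN=\{0\}$. For
$\cM\subset\cA_\nu(\cY)$ with reproducing kernel $k_\cM$ it equals
$(\nu-1)\int_\Omega\operatorname{tr}k_\cM(z,z)\,w^\nu d\lambda$, so
$\dim_\Gamma\cA_\nu=\delta$. If a bounded operator
$T\colon L_\nu(E)\to L_\nu(F)$ commutes with the $U_\gamma$, then in the
Hilbert-Schmidt norm
$$
\|T1_\Omega\|_2^2=\sum_\gamma\|1_{\gamma\Omega}T1_\Omega\|_2^2
=\sum_\gamma\|1_\Omega T1_{\gamma^{-1}\Omega}\|_2^2=\|1_\Omega T\|_2^2 .
$$
Applying this to the partial isometry in the polar decomposition of
$TP_\cN$ we get
\begin{equation}\label{dimadd}
\dim_\Gamma\cN=\dim_\Gamma(\cN\cap\Ker T)+\dim_\Gamma\overline{T\cN}.
\end{equation}
In particular, the dimension does not depend on the metric.

\smallskip

Let $E$ be polystable of slope $\mu$, with the metric of (V2). The
canonical bundle has degree $2g-2$ and carries the metric $|dz|^2=w^2$.
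Comparing curvatures, we see that the metric of $\widetilde E$ becomes
flat after division by $w^{\mu/(g-1)}$. Hence there is a holomorphic frame
$e_1,\dots,e_r$ of $\widetilde E$, which we call \emph{standard}, with
\begin{equation}\label{frame}
\Big|\sum_jc_je_j\Big|^2=w^{\mu/(g-1)}\sum_j|c_j|^2 .
\end{equation}
In this frame, up to a constant factor in the norm,
\begin{equation}\label{sigma}
L_\nu(E)=L_\sigma(\C^r),\quad\text{where}\quad
\sigma=\nu+\frac{\mu}{g-1}=1+\frac{\mu+\delta}{g-1}.
\end{equation}
The frame $(\gamma')^{-\mu/(2g-2)}e_j\circ\gamma$ also satisfies
\eqref{frame}, and a holomorphic unitary-valued function is constant.
Therefore the map $s\mapsto(\gamma')^{-\mu/(2g-2)}s\circ\gamma$ acts on
coordinates by
\begin{equation}\label{monodromy}
c\mapsto\rho(\gamma)\,c\circ\gamma,\qquad
\rho(\gamma)\ \text{a constant unitary matrix}.
\end{equation}
Finally, a smooth splitting on $X$ of an exact sequence
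$0\to E'\to E\to E''\to0$ gives $L_\nu(E)=L_\nu(E')\oplus L_\nu(E'')$ and
\begin{equation}\label{triangular}
D=\begin{bmatrix}D&\beta\\0&D\end{bmatrix}.
\end{equation}
Here $\beta$ is pointwise bounded, since $\beta\,d\overline z/w$ is the
lift of a form on $X$.

\begin{lemma}\label{L:basic}
\begin{enumerate}
\item If all slopes of $E$ are $\le-\delta$, then $\cA_\nu(E)=\{0\}$. If
$E$ is $\delta$-negative, then $D$ is bounded below in $L_\nu(E)$.
\item If $E$ is $\delta$-positive, then $D$ maps its domain onto
$L_\nu(E)$. If moreover $E$ is a subbundle of $F$, then
$\cA_\nu(F)\to\cA_\nu(F/E)$ is onto.
\item If $E$ is $\delta$-positive, then evaluation at any
$\alpha\in\bbD$ maps $\cA_\nu(E)$ onto the fiber $\widetilde E_\alpha$,
with kernel $(z-\alpha)\cA_\nu(E)$, and
$$
\dim_\Gamma\cA_\nu(E)=\deg E+\delta\rk E .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For stable $E$, part (1) and the first assertion of (2) follow from
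\eqref{sigma} and Section \ref{S:dbar}. Injectivity, boundedness below and
surjectivity each pass from the diagonal entries of \eqref{triangular} to
the whole matrix. The general case thus follows from (V1) by induction. To
lift $s''\in\cA_\nu(F/E)$, solve $Ds'=-\beta s''$ in $L_\nu(E)$.

For stable $E$ the surjectivity in (3) is clear from \eqref{sigma}, and
the dimension is $r(\sigma-1)\lambda(\Omega)=\deg E+\delta r$. Both
statements pass to extensions by (2) and \eqref{dimadd}. The description
of the kernel is immediate.
\end{proof}

By the \emph{kernel} of a bundle map we mean its kernel as a map of
sheaves. This is a subbundle, which agrees with the pointwise kernel off a
finite set.

\begin{lemma}\label{L:below}
If $\phi\colon E\to F$ has $\delta$-negative kernel $K$, then
$\phi\colon\cA_\nu(E)\to\cA_\nu(F)$ is bounded below.
\end{lemma}

\begin{proof}
Write $s\in\cA_\nu(E)$ as $(s',s'')$ using \eqref{triangular} with $E'=K$.
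Then $Ds'=-\beta s''$, so $\|s\|\le C\|s''\|$ by Lemma \ref{L:basic}(1).
The induced map $E/K\to F$ is injective on the fibers off a finite set.
Hence $|s''|\le C|\phi s|$ outside the lifts of small disks around these
points. By subharmonicity, the norm of the holomorphic section $s''$ on
each lifted disk is controlled by its norm on a surrounding annulus. The
constant is uniform by $\Gamma$-invariance. Thus
$\|s''\|\le C\|\phi s\|$.
\end{proof}

The next lemma says that an automorphic subspace has no singular inner
factor. We use the theorem of Gohberg and Krein \cite{GK}: \emph{a
contraction $T$ is similar to a unitary operator if $T-\alpha$ is
invertible and $\|(T-\alpha)^{-1}\|\le C/(1-|\alpha|)$ for all
$\alpha\in\bbD$.}

\begin{lemma}\label{L:nosing}
Let $\cN\subset\cA_\nu(E)$ be an automorphic invariant subspace. Suppose
that for every $\alpha\in\bbD$, evaluation at $\alpha$ maps $\cN$ onto
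$\widetilde E_\alpha$ with kernel $(z-\alpha)\cN$. Then $\cN=\cA_\nu(E)$.
\end{lemma}

\begin{proof}
Let $T$ be the contraction induced on $\cA_\nu(E)/\cN$ by multiplication
by $z$. Any $s\in\cA_\nu(E)$ agrees at $\alpha$ with an element of $\cN$,
so $T-\alpha$ is onto. If $(z-\alpha)s\in\cN$, then $s\in\cN$, so
$T-\alpha$ is injective. Thus $b_\alpha(T)$ is invertible, where
$b_\alpha(z)=(z-\alpha)/(1-\overline\alpha z)$.

The function $b_{\gamma\alpha}\circ\gamma$ is a unimodular multiple of
$b_\alpha$, and $U_\gamma$ acts unitarily on the quotient. The continuous
function $\alpha\mapsto\|b_\alpha(T)^{-1}\|$ is therefore
$\Gamma$-invariant, and hence bounded. It follows that
$$
\|(T-\alpha)^{-1}\|\le\|b_\alpha(T)^{-1}\|\,
\|(I-\overline\alpha T)^{-1}\|\le\frac{C}{1-|\alpha|},
$$
so $T$ is similar to a unitary operator. But $T^k\to0$ strongly by
dominated convergence. Hence the quotient is zero.
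\end{proof}

\section{Beurling-Lax theorem for automorphic subspaces}\label{S:BL}

\subsection{The classification}
Let $\cO$ be the trivial line bundle on $X$, so that
$\cA_\nu(\cO\otimes\cY)=\cA_\nu(\cY)$.

\begin{definition}
A pair $(E,\phi)$ with $\phi\colon E\to\cO\otimes\cY$ is
\emph{admissible} if $E$ is $\delta$-positive and $\Ker\phi$ is
$\delta$-negative. A \emph{morphism} $(E,\phi)\to(E',\phi')$ is a bundle
map $\theta\colon E\to E'$ with $\phi'\theta=\phi$.
\end{definition}

\begin{theorem}\label{T:main}
The assignment
$$
(E,\phi)\mapsto\cM(E,\phi):=\phi\cdot\cA_\nu(E)
$$
is a bijection from the isomorphism classes of admissible pairs onto the
$\Gamma$-automorphic invariant subspaces of finite index in
$\cA_\nu(\cY)$. Moreover,
\begin{equation}\label{inddim}
\ind\cM(E,\phi)=\rk E,\qquad
\dim_\Gamma\cM(E,\phi)=\deg E+\delta\rk E .
\end{equation}
The inclusion $\cM(E,\phi)\subset\cM(E',\phi')$ holds if and only if there
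is a morphism $(E,\phi)\to(E',\phi')$, and the morphism is then unique.
\end{theorem}

\begin{proof}
\emph{Step 1: the subspace of a pair.} By Lemma \ref{L:below}, $\phi$ is
an isomorphism of $\cA_\nu(E)$ onto a closed subspace. It commutes with
$z$ and with the $U_\gamma$. So $\cM(E,\phi)$ is invariant and
automorphic, and \eqref{inddim} follows from Lemma \ref{L:basic}(3) and
\eqref{dimadd}.

\smallskip

\emph{Step 2: inclusions.} A morphism clearly gives an inclusion.
Conversely, an inclusion gives a bounded operator
$T=(\phi')^{-1}\phi\colon\cA_\nu(E)\to\cA_\nu(E')$ commuting with $z$ and
the $U_\gamma$. By Lemma \ref{L:basic}(3), the rule
$\theta(\alpha)s(\alpha)=(Ts)(\alpha)$ defines a linear map on each fiber.
This map is holomorphic in $\alpha$ because elements of $\cA_\nu(E)$
provide local frames. It descends to $X$ because $TU_\gamma=U_\gamma T$,
and it satisfies $\phi'\theta=\phi$. Any morphism induces $T$ and hence
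equals $\theta$. By this uniqueness, pairs with the same subspace are
isomorphic.

\smallskip

\emph{Step 3: the pair of a subspace.} Let $\cM\ne\{0\}$ be automorphic of
index $r<\infty$. For $\alpha\in\bbD$ the operator $S_\nu-\alpha$ is
bounded below. By continuity of the Fredholm index, the space
$$
\widetilde E_\alpha=\cM/(z-\alpha)\cM
$$
has dimension $r$. Let $\widehat f(\alpha)\in\widetilde E_\alpha$ be the
class of $f\in\cM$. If $f_1,\dots,f_r$ give a basis at $\alpha_0$, then
$$
\C^r\oplus\cM\to\cM,\qquad(c,h)\mapsto\sum_jc_jf_j+(z-\alpha)h
$$
is invertible for $\alpha$ near $\alpha_0$, and its inverse is holomorphic
in $\alpha$. Thus $\widetilde E$ is a holomorphic bundle on $\bbD$ of
which every $\widehat f$ is a holomorphic section. Also
$\widehat{\psi f}=\psi\widehat f$ whenever $\psi$ is holomorphic on the
closed disk. Let $Q_\alpha$ be the orthogonal projection of $\cM$ onto
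$\cM\ominus(z-\alpha)\cM$. It depends smoothly on $\alpha$, and we put
$$
|\widehat f(\alpha)|^2=w(\alpha)^{-\nu}\|Q_\alpha f\|^2 .
$$

Composition with $\gamma$ maps $(z-\gamma\alpha)\cM$ onto $(z-\alpha)\cM$.
Identifying $\widehat f(\gamma\alpha)$ with
$\widehat{f\circ\gamma}(\alpha)$ therefore gives a holomorphic action of
$\Gamma$ on $\widetilde E$. The action is isometric, since
$Q_{\gamma\alpha}=U_\gamma^{-1}Q_\alpha U_\gamma$ and
$w\circ\gamma=|\gamma'|w$. So $\widetilde E$ is the pullback of a
Hermitian bundle $E$ on $X$, and
$\widehat{U_\gamma f}=U_\gamma\widehat f$. The map
$\widehat f(\alpha)\mapsto f(\alpha)$ descends to a holomorphic map
$\phi\colon E\to\cO\otimes\cY$, and $\phi\widehat f=f$.

\smallskip

\emph{Step 4: the sections of $E$.} We claim that
$\cM_0=\{f\in\cM\colon\widehat f\in\cA_\nu(E)\}$ is dense in $\cM$. It is
enough to show that it contains each $f=k_\cM(\cdot,\zeta)y$ with
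$\zeta\in\bbD$ and $y\in\cY$. Choose a disk $B$ around $\zeta$ whose
translates are disjoint. For $e\in\cM$ the mean value inequality gives
$$
\sum_\gamma|\langle U_\gamma^{-1}e,f\rangle|^2
\le C\sum_\gamma\|1_BU_\gamma^{-1}e\|^2
=C\sum_\gamma\|1_{\gamma^{-1}B}\,e\|^2\le C\|e\|^2,
$$
where $C$ depends only on $\zeta$, $y$ and $B$. Letting $e$ run through an
orthonormal basis of $\Ran Q_\alpha$ we get
$\sum_\gamma\|Q_{\gamma\alpha}f\|^2\le Cr$ for every $\alpha$. Hence
$$
\|\widehat f\|^2=(\nu-1)\int_\Omega\sum_\gamma
\|Q_{\gamma\alpha}f\|^2\,d\lambda(\alpha)\le Cr\delta,
$$
which proves the claim.

The space $\cN=\{\widehat f\colon f\in\cM_0\}$ is closed in $\cA_\nu(E)$.
Indeed, if $\widehat f_k\to s$, then $f_k=\phi\widehat f_k$ converges to
$f=\phi s\in\cM$, and so $\widehat f=s$ pointwise. The space $\cN$ is
invariant and automorphic. Its values fill each fiber, since $\cM_0$ is
dense and $r<\infty$. If $f\in\cM_0$ and $\widehat f(\alpha)=0$, then
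$f=(z-\alpha)h$ with $h\in\cM$, and $\widehat h=\widehat f/(z-\alpha)$
belongs to $\cA_\nu(E)$. By Lemma \ref{L:nosing}, $\cN=\cA_\nu(E)$.
Therefore
\begin{equation}\label{quasi}
\phi\colon\cA_\nu(E)\to\cM\quad\text{is injective and has dense range.}
\end{equation}

\smallskip

\emph{Step 5: the slopes.} The values of $\cA_\nu(E)$ fill the fibers, so
$\cA_\nu(F)\ne\{0\}$ for each nonzero quotient bundle $F$ of $E$. By Lemma
\ref{L:basic}(1), $E$ is $\delta$-positive. Let $K=\Ker\phi$. Then
$\cA_\nu(K)=\{0\}$ by \eqref{quasi}, so by Lemma \ref{L:basic}(3) all
slopes of $K$ are $\le-\delta$.

If $\mu_{\max}(K)=-\delta$, let $K_0$ be the first term of the
Harder-Narasimhan filtration of $K$; otherwise let $K_0=0$. The bundle
$E'=E/K_0$ with the induced map $\phi'$ is an admissible pair, and
$\cM\subset\cM(E',\phi')$ by \eqref{quasi}. Since
$\deg K_0+\delta\rk K_0=0$, relations \eqref{quasi}, \eqref{dimadd} and
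\eqref{inddim} give
$$
\dim_\Gamma\cM=\deg E+\delta\rk E=\deg E'+\delta\rk E'
=\dim_\Gamma\cM(E',\phi').
$$
Hence $\cM=\cM(E',\phi')$. A comparison of indices shows that in fact
$K_0=0$.
\end{proof}

\subsection{Representations by multipliers}
We need two lemmas on bounded holomorphic maps between pulled-back
bundles.

\begin{lemma}\label{L:split}
Suppose that the Harder-Narasimhan quotients of $E$ are polystable. List
their slopes as $\mu_1,\dots,\mu_r$, each repeated according to the rank.
Then $\widetilde E$ has a holomorphic frame with
$|\sum c_je_j|^2\asymp\sum|c_j|^2w^{\mu_j/(g-1)}$ uniformly on $\bbD$.
\end{lemma}

\begin{proof}
Let $E'$ be the first term of the filtration. By induction, $E''=E/E'$ has
such a frame $(e_j'')$. With $\beta$ as in \eqref{triangular}, the
coordinates of $\beta e_j''$ in a standard frame of $E'$ are
$O(w^{-\kappa_j})$, where $\kappa_j=(\mu(E')-\mu_j)/(2g-2)>0$. Lemma
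\ref{L:dbar}(3) gives sections $u_j$ of $\widetilde E'$ with
$Du_j=-\beta e_j''$ and $|u_j|\le C|e_j''|$. The holomorphic sections
$(u_j,e_j'')$, together with the standard frame of $E'$, form the required
frame.
\end{proof}

The \emph{socle} of a semistable bundle is its largest polystable
subbundle of the same slope.

\begin{lemma}\label{L:socle}
Let $V$ be semistable and let $F$ be polystable of the same slope $\mu$.
Every bounded holomorphic map $T\colon\widetilde F\to\widetilde V$ takes
values in the pullback of the socle of $V$.
\end{lemma}

\begin{proof}
Put $V_0=0$ and let $V_k/V_{k-1}$ be the socle of $V/V_{k-1}$. Take the
least $k$ such that $T$ has values in $\widetilde V_k$, and suppose that
$k\ge2$. The bundle $W=V_k/V_{k-2}$ has socle $W'=V_{k-1}/V_{k-2}$, and
$W''=W/W'$ is polystable. By Hodge theory we may split $W$ smoothly so
that the extension form is harmonic. The standard frames induce a parallel
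orthonormal frame of the flat bundle $\operatorname{Hom}(W'',W')$. In this
frame the form is $\omega(z)d\overline z$ with $\omega$ antiholomorphic.
The holomorphic sections of $\widetilde W$ are the solutions $(u,c)$ of
\begin{equation}\label{ext}
u_{\overline z}+\omega c=0,\qquad c_{\overline z}=0 .
\end{equation}

Let $Z$ be the space of constant vectors $v$ with $\omega v\equiv0$.
Equivalently, $(0,v)$ solves \eqref{ext}. By \eqref{monodromy}, $Z$ and
$Z^\perp$ define complementary subbundles of $W''$. The first is
polystable of slope $\mu$ (or zero) and lifts to a subbundle of $W$ which
meets the socle $W'$ trivially. Hence $Z=\{0\}$.

Applying $T$ to a suitable standard frame vector of $F$, we get a bounded
solution of \eqref{ext} with $c\not\equiv0$. The transformations
\eqref{monodromy} preserve solutions and their suprema, and uniformly
bounded solutions form a normal family. Choose a boundary point at which
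$c$ has a nonzero nontangential limit. Since $X$ is compact, there are
$\gamma_j\in\Gamma$ such that $\gamma_j(0)$ tends to this point within
bounded hyperbolic distance of the radius. Transforming by $\gamma_j$ and
passing to a subsequence, we obtain in the limit a bounded solution in
which $c$ is a nonzero constant. For this solution $u_{z\overline z}=0$,
so $u$ is a bounded harmonic function. Repeat the procedure at a point
where $u$ has a nontangential limit. The result is a solution in which $u$
and $c\ne0$ are both constant. Then $c\in Z$, a contradiction.
\end{proof}

\begin{theorem}\label{T:BL}
For an admissible pair $(E,\phi)$ of rank $r\ge1$ and $\cM=\cM(E,\phi)$,
the following are equivalent.
\begin{enumerate}
\item The Harder-Narasimhan quotients of $E$ are polystable.
\item There are $\nu_j\in(1,\nu]$ and holomorphic functions
$F_j\colon\bbD\to\cY$ such that
$$
\begin{bmatrix}M_{F_1}&\cdots&M_{F_r}\end{bmatrix}\colon\
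\bigoplus_{j=1}^r\cA_{\nu_j}\to\cM
$$
is bounded and invertible.
\item $\cM$ is a topological direct sum of invariant subspaces of index
one.
\end{enumerate}
In this case one can take $\nu_j=\nu+\mu_j/(g-1)$, with $\mu_j$ as in
Lemma \ref{L:split}.
\end{theorem}

\begin{proof}
Assume (1) and put $F_j=\phi e_j$, with $e_j$ from Lemma \ref{L:split}.
The frame identifies $\cA_\nu(E)$ with $\bigoplus\cA_{\nu_j}$, and
$\nu_j>1$ since $\mu_j>-\delta$. The operator in (2) is then $\phi$, which
is an isomorphism onto $\cM$. As $F_j\not\equiv0$ and
$|F_j|^2\le Cw^{\nu_j-\nu}$, the maximum principle gives $\nu_j\le\nu$.
Thus (1) implies (2), and (2) clearly implies (3).

Assume (3). There are $r$ summands, and the corresponding idempotents
commute with $z$. They act on the fibers
$\cM/(z-\alpha)\cM$ of Step 3 in the proof of Theorem \ref{T:main}. This
gives bounded holomorphic endomorphisms $\Pi_1,\dots,\Pi_r$ of
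$\widetilde E$, which are mutually annihilating idempotents of rank one
with sum $I$.

A bounded holomorphic map from the pullback of a stable bundle to that of
a stable bundle of smaller slope is zero. Indeed, by \eqref{frame} its
matrix tends to zero at the boundary. Induction along filtrations with
stable quotients shows that each $\Pi_j$ preserves the Harder-Narasimhan
filtration. On each quotient $V$ of this filtration, the $\Pi_j$ induce
idempotents of constant rank $0$ or $1$. By Lemma \ref{L:socle} they
preserve $\widetilde V_1$, where $V_1$ is the socle of $V$. The sum of
those which vanish on $\widetilde V_1$ is therefore a bounded idempotent
with kernel $\widetilde V_1$. It yields a bounded holomorphic right
inverse of $\widetilde V\to\widetilde V/\widetilde V_1$. If $V\ne V_1$,
the restriction of this right inverse to the socle of $V/V_1$ contradicts
Lemma \ref{L:socle}. So $V$ is polystable.
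\end{proof}

\subsection{The case of zero-based subspaces and their sums}
Let $\cY=\C$. A line bundle with a nonzero map to $\cO$ is $\cO(-Z)$ for
an effective divisor $Z$. So by Theorem \ref{T:main}, the automorphic
subspaces of index one are exactly the zero-based subspaces given by lifts
of effective divisors with $\deg Z<\delta$.

\begin{example}\label{E:HRS}
Let $k\ge2$ and $\ell$ be integers with $\ell(k-1)<\delta<\ell k$. Take
distinct points $x_1,\dots,x_k\in X$, and put $Z=\ell(x_1+\dots+x_k)$ and
$$
E=\bigoplus_{i=1}^k\cO(\ell x_i-Z),\qquad
\phi(f_1,\dots,f_k)=f_1+\dots+f_k .
$$
Then $E$ is polystable of slope $-\ell(k-1)$, and $\phi$ is onto on every
fiber. If $\sum f_i=0$, then $f_i$ vanishes to order $\ell$ at $x_i$ as
well. Thus $\Ker\phi\cong\cO(-Z)^{k-1}$ has slope $-\ell k$, and the pair
is admissible. This is an automorphic version of the construction in
\cite{Hed,HRS}.
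\end{example}

\begin{example}\label{E:indec}
Given $\nu$, choose $X$ with $\delta>3$ and an integer $\ell\ge3$ with
$\ell<\delta<2\ell$. Let $J_i=\cO(-\ell x_i)$, where $x_1\ne x_2$, and let
$\psi_i\colon J_i\to\cO$ be the inclusions. Since $h^0(\cO(3x_2))\le2$,
the Riemann-Roch theorem gives
$$
h^1(J_2^*)\le g-2<h^1(J_2^*\otimes J_1).
$$
So there are a non-exact $(0,1)$-form $\xi$ with values in
$J_2^*\otimes J_1$ and a smooth section $\eta$ of $J_2^*$ such that
$\psi_1\xi=\overline\partial\eta$. On the smooth bundle $J_1\oplus J_2$
put
$$
\overline\partial_E=
\begin{bmatrix}\overline\partial&t\xi\\0&\overline\partial\end{bmatrix},
\qquad\phi=\begin{bmatrix}\psi_1&\psi_2+t\eta\end{bmatrix}.
$$
For $t\ne0$ the bundle $E$ is a nonsplit extension of $J_2$ by $J_1$. It
is therefore semistable of slope $-\ell$ but not polystable. The map
$\phi$ is holomorphic. For small $t$ it is onto on every fiber, so its
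kernel is a line bundle of degree $-2\ell$. Thus the pair is admissible.
By Theorem \ref{T:BL}, $\cM(E,\phi)$ is a subspace of index two which is
not the direct sum of two nonzero invariant subspaces, automorphic or not.
\end{example}

\section{Index, dimension and lattice structure}\label{S:lattice}

By \eqref{inddim}, $\dim_\Gamma\cM-\delta\ind\cM$ is an integer. In the
scalar case this is the only relation between the two invariants.

\begin{proposition}\label{P:exist}
Let $r\ge1$ and $0<t<\delta$. There is a $\Gamma$-automorphic invariant
subspace of $\cA_\nu$ with index $r$ and von Neumann dimension $t$ if and
only if $t-\delta r\in\Z$. For $r\ge2$ it can be chosen so that $E$ and
$\Ker\phi$ are semistable and $\phi$ is onto on every fiber.
\end{proposition}

\begin{proof}
Only sufficiency needs proof. Let $d=\delta r-t$, a positive integer. For
$r=1$ take $E=\cO(-dx)$. For $r\ge2$ let $\pi\colon X'\to X$ be an
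unramified cyclic cover of degree $r$, let $x'\in X'$, and put
$E=\pi_*\cO_{X'}(-dx')$. The bundle $\pi^*E$ is a sum of $r$ line bundles
of degree $-d$, so $E$ is semistable of degree $-d$. Summation over the
fibers of $\pi$ gives a map $\phi\colon E\to\cO$. It is onto everywhere,
because each fiber of $\pi$ contains a point other than $x'$.

Write the Cauchy-Riemann operator of $E$ in triangular form with respect
to $K=\Ker\phi$. By (V3), a small change in its upper left entry makes $K$
semistable and keeps $E$ semistable. The map $\phi$ remains holomorphic.
Since
\begin{equation}\label{slopes}
\mu(E)=-\delta+\frac tr,\qquad\mu(K)=-\delta-\frac{\delta-t}{r-1},
\end{equation}
the resulting pair is admissible, and \eqref{inddim} gives the required
invariants.
\end{proof}

Let $\Lat_\Gamma(\cY)$ be the set of subspaces classified in Theorem
\ref{T:main}. It is closed under closed spans, since the classes of
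$\cM_1+\cM_2$ are dense in the quotient of $\cM_1\vee\cM_2$ by
$z(\cM_1\vee\cM_2)$. It is closed under intersections, since
$z\cM_1\cap z\cM_2=z(\cM_1\cap\cM_2)$. By \eqref{dimadd} applied to the
addition map,
$$
\dim_\Gamma(\cM_1\vee\cM_2)+\dim_\Gamma(\cM_1\cap\cM_2)
=\dim_\Gamma\cM_1+\dim_\Gamma\cM_2 .
$$
As $\dim_\Gamma$ is strictly increasing, the lattice is modular. We use
two classical facts about modular lattices of finite length
\cite{Birkhoff}. Such a lattice is complemented if its top element is a
join of atoms. If it is complemented, is not a nontrivial direct product,
and has length $n\ge4$, then it is the lattice of subspaces of an
$n$-dimensional vector space over a division ring.

\begin{theorem}\label{T:lattice}
\begin{enumerate}
\item If $\delta=a/b$ with coprime positive integers $a$ and $b$, then
$\Lat_\Gamma(\cY)$ is isomorphic to the lattice of all subspaces of a
vector space of dimension $ma$ over a division ring.
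\item If $\delta$ is irrational, then for
$\cM_1,\cM_2\in\Lat_\Gamma(\cY)$ the sum $\cM_1+\cM_2$ is closed and
$$
\ind(\cM_1+\cM_2)+\ind(\cM_1\cap\cM_2)=\ind\cM_1+\ind\cM_2 .
$$
In particular, only $\{0\}$ and $\cA_\nu$ have complements in
$\Lat_\Gamma(\C)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
All dimensions lie in $b^{-1}\Z$, so elements of dimension $1/b$ are
atoms. First let $\cY=\C$. We claim that $\cA_\nu$ is a join of such atoms
and that the lattice is not a nontrivial product. This is trivial for
$a=1$, so let $a\ge2$. For each $r\ge2$ with $ar\equiv1\pmod b$,
Proposition \ref{P:exist} gives an atom $\cN_r=\cM(E_r,\phi_r)$ of
dimension $1/b$, with $\phi_r$ onto and $K_r=\Ker\phi_r$ semistable.

Suppose that $\cM=\cM(E,\phi)$ contains $\cN_r$ for arbitrarily large $r$.
The morphism $E_r\to E$ maps $K_r$ into $\Ker\phi$. By \eqref{slopes},
$\mu(K_r)\to-\delta$, so for large $r$ the morphism vanishes on $K_r$ by
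(V1). It then induces a right inverse $\cO\to E$ of $\phi$, whence
$\cM=\cA_\nu$. Thus a proper element contains only finitely many $\cN_r$.
It follows that the join of the $\cN_r$ is $\cA_\nu$. It also follows that
no two proper elements contain all the atoms between them, which excludes
a nontrivial product. The claim is proved.

For general $\cY$, the top element is the join of the subspaces
$\cA_\nu\otimes y$, and hence of atoms of dimension $1/b$. So the lattice
is complemented and has length $ma$. Suppose that it is the product of the
intervals below $\cM_1$ and $\cM_2$. By the scalar case, each
$\cA_\nu\otimes y$ lies in $\cM_1$ or in $\cM_2$. Since $\cY$ is not the
union of two proper subspaces, the product is trivial. This proves (1) if
$ma\ge4$. In the remaining cases $\Lat_\Gamma(\cY)$ is an initial interval
of length $ma$ in $\Lat_\Gamma(\C^4)$, and (1) follows again.
\end{proof}

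\begin{proof}[Proof of (2)]
The sum is the image of $\cA_\nu(E_1\oplus E_2)$ under
$\begin{bmatrix}\phi_1&\phi_2\end{bmatrix}$. Let $K_+$ be the term of the
Harder-Narasimhan filtration of the kernel which comprises the slopes
$>-\delta$. No slope equals $-\delta$, so $(E_1\oplus E_2)/K_+$ with the
induced map is admissible. By Lemma \ref{L:basic}(2) its subspace is
$\cM_1+\cM_2$. The index formula follows by comparing the coefficients of
$\delta$ in the dimension formula. For complementary subspaces of
$\cA_\nu$ it reads $\ind\cM_1+\ind\cM_2=1$, so one of them is zero.
\end{proof}

For the classical Bergman space $\cA_2$ we have $\delta=g-1$, so the
lattice is a projective space of dimension $g-2$. In genus two it consists
of $\{0\}$ and $\cA_2$ only. In every higher genus it contains subspaces
of all finite indices, by Proposition \ref{P:exist}.

\section{Approximation of arbitrary shift-invariant subspaces}
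\label{S:dense}

\begin{theorem}\label{T:dense}
Let $\nu>1$, let $\Gamma$ be a surface group, and let $\cM$ be any
invariant subspace of $\cA_\nu(\cY)$. Then there are subgroups
$\Gamma_j\subset\Gamma$ of finite index and subspaces
$\cM_j\in\Lat_{\Gamma_j}(\cY)$ such that $P_{\cM_j}\to P_\cM$ strongly. If
$\cY=\C$, $\nu\le3$ and $2\le\ind\cM<\infty$, one can arrange that
$\ind\cM_j=\ind\cM$.
\end{theorem}

We first approximate $\cM$ by the range of a multiplier which is
asymptotically automorphic at the boundary, and then close this multiplier
up on a large cover of $X$.

Fix $r=mk$ with $k\ge2$. Passing to a subgroup $\Gamma_0$ multiplies
$\delta$ by $[\Gamma:\Gamma_0]$. Choose $\Gamma_0$ so that the new value
$\delta_0$ exceeds $k(k-1)$. Then there is an integer $\ell$ with
$\ell(k-1)<\delta_0<\ell k$. Let $(E_0,\psi)$ be the direct sum of $m$
copies of Example \ref{E:HRS} on $\Gamma_0\backslash\bbD$. In a standard
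frame we have $L_\nu(E_0)=L_\sigma(\C^r)$ with $1<\sigma<\nu$, and $\psi$
becomes a holomorphic function $\Psi(z)\colon\C^r\to\cY$. Put
$\kappa=(\nu-\sigma)/2$. Since $\psi$ is admissible and onto on every
fiber, there are constants $c_0,C_0>0$ with
\begin{equation}\label{Psi}
\Psi\Psi^*\asymp w^{-2\kappa}I_\cY,\qquad
c_0\|u\|_\sigma\le\|\Psi u\|_\nu\le C_0\|u\|_\sigma
\quad(u\in\cA_\sigma(\C^r)).
\end{equation}
We consider functions
\begin{equation}\label{H}
H=P+tz^N\Psi,\qquad t>0,\quad P\ \text{a matrix polynomial},
\end{equation}
and call $H$ \emph{regular} if
$M_H\colon\cA_\sigma(\C^r)\to\cA_\nu(\cY)$ is bounded below. The next
lemma is a matrix version of a device of Lin, Lu and Zu \cite{LLZ}, who
add a normalized monomial of high degree to a scalar polynomial.

\begin{lemma}\label{L:step1}
Let $f_1,\dots,f_r\in\cM$ be bounded multipliers from $H^2$ into
$\cA_\nu(\cY)$, let $h_1,\dots,h_n\in\cM^\perp$, and let $\varepsilon>0$.
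There is a regular $H$ such that $\cM'=H\cdot\cA_\sigma(\C^r)$ satisfies
$$
\dist(f_i,\cM')\le(1+C_0)\varepsilon,\qquad
\|P_{\cM'}h_j\|\le(1+4/c_0)\varepsilon\qquad\text{for all }i,j .
$$
\end{lemma}

\begin{proof}
Put $F=\begin{bmatrix}f_1&\cdots&f_r\end{bmatrix}$. In this paragraph the
multiplication operators act on $H^2(\C^r)$. We have $M_F^*h_j=0$. The
Fej\'er means $P$ of $F$ are averages of rotations of $F$. Hence their
columns $p_i$ converge to $f_i$, and $M_P^*\to M_F^*$ strongly. We can
thus choose first $P$ and then polynomials $q_j$ so that
$$
\|p_i-f_i\|<\varepsilon,\qquad\|q_j-h_j\|<\varepsilon,\qquad
\|M_P^*q_j\|<\varepsilon^2 .
$$

Define $H$ by \eqref{H} with $t=\varepsilon/\|z^N\|_\sigma$. By
\eqref{Psi} its columns are within $C_0\varepsilon$ of the $p_i$, which
gives the first estimate. For $u=\sum u_lz^l\in\cA_\sigma(\C^r)$ put
$$
\|u\|_{(N)}^2=\frac{\|z^Nu\|_\sigma^2}{\|z^N\|_\sigma^2}
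=\sum_l\frac{\|z^{N+l}\|_\sigma^2}{\|z^N\|_\sigma^2}\,|u_l|^2 .
$$
The ratios $\|z^{l+1}\|_\sigma^2/\|z^l\|_\sigma^2=(l+1)/(l+\sigma)$
increase to $1$. Hence $\|u\|_{(N)}\ge\|u\|_\sigma$, and each weight in
the sum tends to $1$ as $N\to\infty$. Multiplication by $P$ is compact
from $\cA_\sigma(\C^r)$ to $\cA_\nu(\cY)$, because $\sigma<\nu$.
Projecting $Hu$ onto $z^N\cA_\nu(\cY)$ we therefore get, for large $N$ and
all $u$,
$$
\|Hu\|_\nu\ge c_0\varepsilon\|u\|_{(N)}-o(1)\|u\|_\sigma
\ge\tfrac12c_0\varepsilon\|u\|_{(N)} .
$$
So $H$ is regular. For large $N$ we also have $N>\deg q_j$ and
$$
|\langle Hu,q_j\rangle|=|\langle Pu,q_j\rangle|
\le\varepsilon^2\Big(\sum_{l\le\deg q_j}|u_l|^2\Big)^{1/2}
\le2\varepsilon^2\|u\|_{(N)}\le\frac{4\varepsilon}{c_0}\|Hu\|_\nu .
$$
This gives the second estimate.
\end{proof}

\begin{lemma}\label{L:step2}
If $H$ is regular, then $\cM'=H\cdot\cA_\sigma(\C^r)$ is a limit of
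invariant subspaces of index $r$ which are automorphic under subgroups of
finite index in $\Gamma_0$.
\end{lemma}

\begin{proof}
Let $B_R$ be the hyperbolic disk of radius $R$ centered at $0$. Throughout
the proof $R$ is large, and constants may depend on $H$ but not on $R$.

\smallskip

\emph{Step 1: two local models.} Choose a smooth function
$0\le\chi\le1$, equal to $1$ on $B_{R-1}$ and supported in $B_R$, with
$|D\chi|\le C$. Put $H_R=\chi P+tz^N\Psi$. By \eqref{Psi}, outside
$B_{R-1}$ the matrix $H_R$ has the right inverse
$H_R^*(H_RH_R^*)^{-1}=O(w^\kappa)$. Set
$$
\beta_R=H_R^*(H_RH_R^*)^{-1}(D\chi)P
$$
on $B_R\setminus B_{R-1}$, and $\beta_R=0$ elsewhere. Then
\begin{equation}\label{hol}
D(H_Ru)=H_R(D+\beta_R)u .
\end{equation}
As $R\to\infty$ we have $\sup\|\beta_R\|\to0$, and the norm of
$H_R-H=(\chi-1)P$ as an operator from $L_\sigma(\C^r)$ to $L_\nu(\cY)$
tends to zero.

Let $\Phi$ be $H$ or $t\Psi$. It is bounded on $L_\sigma(\C^r)$ and
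bounded below on $\Ker D$. Applying this to $u-G_\sigma Du$ gives
\begin{equation}\label{coercive}
\|u\|_\sigma\le C\left(\|\Phi u\|_\nu+\|Du\|_\sigma\right)
\end{equation}
on the domain of $D$. By perturbation, \eqref{coercive} also holds with
$(\Phi,D)$ replaced by $(H_R,D+\beta_R)$. Moreover $D+\beta_R$ has the
uniformly bounded right inverse $G_\sigma(I+\beta_RG_\sigma)^{-1}$.

\smallskip

\emph{Step 2: gluing.} Surface groups are residually finite. So there is a
subgroup $\Gamma_R\subset\Gamma_0$ of finite index such that $B_{5R}$
embeds in $X_R=\Gamma_R\backslash\bbD$. We define a bundle $E_R$ on $X_R$
and a map $\phi_R\colon E_R\to\cO\otimes\cY$ from two pieces. Over
$B_{4R}$ take the trivial bundle $\C^r$, with holomorphic structure
$D+\beta_R$ (see (V3)), metric $w^{-2\kappa}|u|^2$ and map $H_R$. Over
$X_R\setminus\overline{B_R}$ take the pullback of $(E_0,t\psi)$. On the
overlap, identify $u$ with the section of $E_0$ whose coordinates are
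$z^Nu$. There $\beta_R=0$ and $H_R=tz^N\Psi$, so the pieces match, and
$\phi_R$ is holomorphic by \eqref{hol}. The two metrics differ on the
overlap by the factor $|z|^{2N}\in[\frac12,1]$; we patch them by a
partition of unity.

Choose smooth real functions $\eta_1,\eta_2$ on $X_R$ with
$\eta_1^2+\eta_2^2=1$ and $|D\eta_i|\le C/R$, where $\eta_1=1$ on $B_{2R}$
and $\eta_1$ is supported in $B_{3R}$. Lift them to $\bbD$. For
$s\in\cA_\nu(E_R)$, apply \eqref{coercive} for $t\Psi$ to $\eta_2s$. Apply
its perturbed version to the piece of $\eta_1s$ on each translate of
$B_{3R}$, after moving that piece to $B_{3R}$ by the appropriate
$U_\gamma$. Summing the squares gives
$$
\|s\|^2\le C\left(\|\phi_Rs\|^2+R^{-2}\|s\|^2\right).
$$
So $\phi_R$ is bounded below on $\cA_\nu(E_R)$, uniformly in $R$. It is
also uniformly bounded. Thus $\cM_R=\phi_R\cdot\cA_\nu(E_R)$ is a
$\Gamma_R$-automorphic invariant subspace. Its index is the dimension of
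$\{s(0)\colon s\in\cA_\nu(E_R)\}$.

For $v\in L_\nu(E_R)$ put
$$
Gv=\eta_1G'(\eta_1v)+\eta_2G_\sigma(\eta_2v).
$$
The first term is computed separately on each translate of $B_{3R}$, with
$G'$ the transported right inverse of $D+\beta_R$. The operator $G$ is
uniformly bounded and $\|DG-I\|\le C/R$. Hence $D$ has a uniformly bounded
right inverse on $L_\nu(E_R)$.

\smallskip

\emph{Step 3: convergence.} For $e\in\C^r$ let $s$ be the section equal to
$\eta_1e$ on the single disk $B_{3R}\subset\bbD$ and to zero elsewhere.
The constant function $e$ belongs to $L_\sigma(\C^r)$, so $\|Ds\|\to0$ and
$\phi_Rs\to He$. Using the right inverse of $D$, we correct $s$ by a term
of norm $o(1)$ to an element of $\cA_\nu(E_R)$. Its value at $0$ tends to
$e$. Hence $\ind\cM_R=r$ for large $R$, and $\dist(He,\cM_R)\to0$. The
functions $He$ generate $\cM'$, so $P_{\cM_R}f\to f$ for all $f\in\cM'$.

Now let $h\perp\cM'$ and write $P_{\cM_R}h=\phi_Rs_R$. The norms $\|s_R\|$
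are bounded. On $B_{R-1}$ the section $s_R$ is an ordinary holomorphic
function $u_R$, and $\phi_Rs_R=Hu_R$. By Montel's theorem and Fatou's
lemma, every weak cluster point of $P_{\cM_R}h$ has the form $Hu$ with
$u\in\cA_\sigma(\C^r)$. Therefore
$\|P_{\cM_R}h\|^2=\langle P_{\cM_R}h,h\rangle\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dense}]
We recall why multipliers from $H^2$ are dense in $\cM$ (cf.\
\cite{BB,LLZ}). Let $T=S_\nu|_\cM$ and $\Delta=(I-TT^*)^{1/2}$. Since
$T^{*l}=P_\cM S_\nu^{*l}|_\cM\to0$ strongly, we have
$\sum_lT^l\Delta^2T^{*l}=I$. So $(x_l)\mapsto\sum_lz^l\Delta x_l$ is a
coisometry from $\ell^2(\cM)$ onto $\cM$. The functions $z^l\Delta x$ are
thus multipliers from $H^2$, and they span a dense subspace of $\cM$.

Take finitely many such multipliers, padded with zeros to a list of length
$r=mk$ with $k\ge2$, and finitely many vectors in $\cM^\perp$. Lemmas
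\ref{L:step1} and \ref{L:step2} give an automorphic subspace of index $r$
whose projection is as close as we wish to $P_\cM$ on these vectors. The
strong topology on projections is metrizable, so the first assertion
follows.

In the setting of the second assertion, let $f_1,\dots,f_r$ be an
orthonormal basis of $\cM\ominus z\cM$. These functions generate $\cM$ by
\cite{ARS,Sh1,Sh2}. For a polynomial $p=p(0)+zp_1$ we have
$\|pf_i\|^2\le|p(0)|^2+\|p_1f_i\|^2$, so by induction the $f_i$ are
contractive multipliers from $H^2$. Also
$\dist(z^lf_i,\cM')\le\dist(f_i,\cM')$ for every invariant subspace
$\cM'$. We may therefore use this one list throughout, and all the
approximants have index $r$.
\end{proof}

\section{Connections with linear systems}\label{S:sys}

In the state-space description of \cite{BB}, where $\nu=n$ is an integer,
$\cM^\perp$ is the range of the observability operator
$x\mapsto C(I-zA)^{-n}x$. Here $A=S_\nu^*|_{\cM^\perp}$ is the state
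operator and $C$ is evaluation at $0$. Theorem \ref{T:BL} describes
$S_\nu|_\cM$ in terms of $E$. The state operator is described in the same
way by $\Ker\phi$.

\begin{proposition}\label{P:state}
Let $(E,\phi)$ be admissible of rank $r>m$, with $\phi$ onto on every
fiber, and let $\cM=\cM(E,\phi)$. Suppose that the Harder-Narasimhan
quotients of $K=\Ker\phi$ are polystable, with slopes
$\mu'_1,\dots,\mu'_{r-m}$ repeated according to the rank. Then
$A=S_\nu^*|_{\cM^\perp}$ is similar to the direct sum of forward Bergman
shifts
$$
S_{\tau_1}\oplus\dots\oplus S_{\tau_{r-m}},\qquad
\tau_j=1-\frac{\mu_j'+\delta}{g-1}>1 .
$$
\end{proposition}

\begin{proof}
Use \eqref{triangular} with $E'=K$ and $E''=\cO\otimes\cY$. A function
$f\in\cA_\nu(\cY)$ lies in $\cM$ exactly when $\beta f$ lies in the range
of $D$ on $L_\nu(K)$. This range is closed by Lemma \ref{L:basic}(1).
Since $D$ is onto $L_\nu(E)$, every element of $L_\nu(K)$ has the form
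$Du+\beta f$ with $f\in\cA_\nu(\cY)$. So $\beta$ induces an isomorphism
$$
\cA_\nu(\cY)/\cM\to L_\nu(K)/\Ran D
$$
which commutes with $z$. By Lemma \ref{L:split}, the right side is
isomorphic to the direct sum of the spaces $L_{2-\tau_j}/\Ran D$. By
Weyl's lemma, the orthogonal complement of $\Ran D$ in $L_{2-\tau}$ is
$\{w^{\tau-1}\overline h\colon h\in\cA_\tau\}$. The adjoint of $z$ acts on
it as multiplication by $\overline z$, which is unitarily equivalent to
$S_\tau$.
\end{proof}

When Theorem \ref{T:BL} and Proposition \ref{P:state} both apply, the
equality $\deg E=\deg K$ becomes
$$
\sum_{j=1}^r(\nu_j-1)+\sum_{j=1}^{r-m}(\tau_j-1)=m(\nu-1).
$$
Thus the excess of the weight $\nu$ over the Hardy-space value $1$ is
shared exactly between the Beurling-Lax representation of $\cM$ and the
state space $\cM^\perp$.

\end{document}
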